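\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Ti}{\mathrm{Ti}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\title{Complete peeling for the Klein-Gordon equation\\ at projective infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

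\begin{document}
\maketitle
{\let\thefootnote\relax\footnotetext{Keywords: Klein-Gordon equation, projective compactification, peeling, long-range scattering}}

\begin{abstract}
On a projectively compact Ricci-flat spacetime, we show that every Klein-Gordon field with Schwartz data lifts to an ambient field which is smooth up to the extended boundary at timelike infinity. The lift is unique among tempered fields, and its boundary values can be prescribed freely. This completes the partial peeling theorems of Borthwick and Herfray. The proof extends H\"ormander's asymptotics, and the scattering isomorphism on Schwartz spaces, to asymptotically conic spacetimes with any power rate of decay, with mass and with gravitational radiation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\varphi$ solve $(\Box-m^2)\varphi=0$ on $\R^{1+d}$ with Schwartz Cauchy data. H\"ormander~\cite[\S7.2]{Ho} proved that, up to a Schwartz function, $\varphi$ is carried by the interior of the light cone, where
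\begin{equation}\label{eq:Hormander}
\varphi\sim \varrho^{d/2}\sum_\pm e^{\pm im/\varrho}\sum_{j\ge0}\varrho^j\,g_{\pm,j}(y).
\end{equation}
Here $1/\varrho$ is the proper time from the origin, and $y$ ranges over the hyperbolic space at timelike infinity.

Borthwick and Herfray~\cite{BH} interpret this formula through projective geometry. They view a projectively compact Ricci-flat spacetime as the quotient of an ambient projective manifold, whose boundary contains an $\R$-bundle $\Ti$ over timelike infinity. Klein-Gordon fields then arise by restricting ambient densities $\phi=\phi_++\phi_-$. Their partial peeling results~\cite[Theorems 4.2 and 4.3]{BH} say that \emph{if} $\phi_\pm$ is $C^0$ or $C^1$ up to $\Ti$, then the leading behaviour in~\eqref{eq:Hormander} holds. They ask which fields are obtained in this way, and whether $\phi$ can be reconstructed. Their setting has no mass aspect, and they set aside the singularities caused by radiation.

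Theorem~\ref{thm:peeling} answers both questions, with no assumption on the spacetime away from the closure of the chosen component of timelike infinity. A field has Schwartz data if and only if it comes from a tempered ambient field with Schwartz boundary values on $\Ti$. This ambient field is unique, it is $C^\infty$ up to $\Ti$, and every pair of Schwartz boundary values occurs.

The analytic statement behind this, Theorem~\ref{thm:main}, requires neither projective compactness nor the Einstein equations. The metric may approach a Lorentzian cone at any rate $r^{-\kappa}$, $\kappa>0$, and it may radiate. We obtain rapid decay at null and spacelike infinity, asymptotics to all orders at timelike infinity, and an isomorphism between Schwartz Cauchy data and Schwartz scattering data. The result applies to the vacuum spacetimes of Hintz and Vasy~\cite{HV}. Two complements mark its limits: unmodified peeling holds for all fields exactly when the mass aspect vanishes (Remark~\ref{rem:mass}), and the theorem is false without our null condition (Proposition~\ref{prop:counter}).

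The closest earlier result is due to Sussman~\cite{Su}, who proved~\eqref{eq:Hormander}, with rapid decay at null infinity, for short-range perturbations of the Minkowski metric. He also allows lower-order terms and proves microlocal estimates, which we do not. Molodyk and Vasy~\cite{MV} use his calculus to construct the Feynman propagator on radiative perturbations of Minkowski space, and Molodyk~\cite{Mo} develops scattering theory in that framework. We claim no priority for the existence of scattering data where our hypotheses overlap with theirs. These works concern metrics that tend to the Minkowski metric, whereas a projective boundary may be curved. To our knowledge, the complete asymptotics and the Schwartz isomorphism are new both for curved boundaries and for the full range of long-range radiating metrics. Logarithmic phase corrections go back to Dollard~\cite{Do}. They were established at leading order for wave-Klein-Gordon systems by Chen and Lindblad~\cite{CL}, and the correction due to the mass aspect was identified in the ambient setting by Bekaert, Grigoriev and Markov~\cite{BGM}. Isomorphisms with asymptotic data on spatially compact backgrounds are studied by Ringstr\"om~\cite{Ri}.

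Our proofs use only energy estimates. Hyperboloids and integration along rays come from Klainerman~\cite{K1}, and rapid decay at null infinity in the flat case from~\cite{Wi,K2,Ho}. The null condition is of the type used by Lindblad and Rodnianski~\cite{LR}. The additional device is a family of expanding geodesic foliations whose normals are boosted by an arbitrarily small power of $r$. On such a foliation radiation is an integrable perturbation, so each derivative of the field costs only a small power of $r$. The mass term then forces rapid decay near null infinity.

Section~\ref{sec:not} fixes the class of metrics, and Section~\ref{sec:geo} contains the geometric constructions. The scattering theorem is proved in Section~\ref{sec:KG} and the peeling theorem in Section~\ref{sec:peel}. Section~\ref{sec:model} treats examples. We do not determine the optimal number of derivatives needed for peeling of a given finite order, as Mason and Nicolas~\cite{MN} do for massless fields. Black holes and other bodies that persist up to timelike infinity are outside our hypotheses.

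\section{Notations}\label{sec:not}

Spacetimes have dimension $d+1$ and signature $(-,+,\dots,+)$. We fix $m>0$ and write $P=m^2-\Box_h$.

\subsection{Cones}
Let $(\I,k)$ be a connected Riemannian $d$-manifold which, outside a compact \emph{core}, has the form
\[
[s_0,\infty)_s\times\varsigma_\theta,\qquad k=ds^2+e^{2s}\gamma(e^{-2s}).
\]
Here $\gamma(v)$, $-v_1\le v\le e^{-2s_0}$, is a smooth family of metrics on a closed manifold $\varsigma$, and $v_1>0$. If $\varsigma$ is empty, the statements below that involve it are void. Let $w>0$ be a smooth function on $\I$ equal to $e^s$ outside the core. On $(0,\infty)_t\times\I_y$ set $h_0=-dt^2+t^2k$ and $r=tw$. Outside the core, with $q=te^{-s}$ and $v=q/r$,
\begin{equation}\label{eq:collar}
h_0=-dq\,dr+r^2\gamma(v).
\end{equation}
This formula extends $h_0$ to the \emph{collar} $\{-v_1\le v\le e^{-2s_0}\}$. We call the resulting spacetime $\mathcal C$. As $r\to\infty$, the sets $v>0$, $v=0$ and $v<0$ reach timelike, null and spacelike infinity.

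We write $X$ for a smooth vector field on $\varsigma$. The symbol $\partial$ denotes any member of a fixed finite spanning family of vector fields homogeneous of degree $-1$. In the collar these are $\partial_q,\partial_r,r^{-1}X$, and over the core $\partial_t,t^{-1}\partial_y$. Components of tensors refer to these fields, unless stated otherwise.

\subsection{Function spaces}
A function is \emph{Schwartz} on a set if $r^N\partial^j\varphi$ is bounded there for all $N,j$. Let $\nabla$ be the connection of $k$. The space $\Sch(\I)$ consists of the functions for which all $w^N\nabla^jf$ are bounded. On $[t_0,\infty)\times\I$ we use three classes, with the estimates required for all $i,j,N$:
\[
\M^a:\ (t\partial_t)^i\nabla^jb=O(t^a),\qquad
\A^a:\ w^N(t\partial_t)^i\nabla^jb=O(t^a),\qquad
\B^a:\ w^N\partial_t^i\nabla^jb=O(t^a).
\]
The space $\A^{-\infty}=\B^{-\infty}$ consists of the Schwartz functions on $\{t\ge t_0\}$.

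\subsection{Admissible metrics}
Let $(\Omega,h)$ be the future domain of dependence of its boundary $S$, a smooth acausal spacelike hypersurface. We call it an \emph{end} if, outside a compact set, it is identified with $\{r\ge r_0\}\subset\mathcal C$, with $S$ corresponding to $\{v=-v_1\}$ and $\partial_t$ future-directed. Write $h=h_0+E$ there.

\begin{defi}\label{def:adm}
The end is \textbf{admissible} if, for some $\kappa\in(0,1]$ and $\kappa'>0$:
\begin{itemize}
\item[(H1)] the components of $E$ belong to $\M^{-\kappa}$ over the core; in the collar they are $O(r^{-\kappa})$, and remain so after applying any number of the fields $\langle q\rangle\partial_q$, $r\partial_r$, $X$;
\item[(H2)] in the collar, $\partial_q^jE=O(r^{-1+\epsilon})$ for all $j\ge1$ and $\epsilon>0$;
\item[(H3)] in the collar, $\partial_qE(\partial_r,\partial_r)=O(r^{-1-\kappa'})$.
\end{itemize}
It is \textbf{classical} if the components of $rE$ are smooth up to $1/r=0$, in the variables $(1/r,v,\theta)$ and, over the core, $(1/t,y)$. The \textbf{mass aspect} $\mu$ of a classical end is defined by $E(\partial_t,\partial_t)=-2\mu(y)/t+O(t^{-2})$.
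\end{defi}

Any symbol $E$ of order $-\kappa$ on the radial compactification satisfies (H1)--(H3). In particular classical ends are admissible. The conditions also allow radiation terms $C(q,\theta)/r$, subject only to the null condition (H3).

We have $t\partial_t=q\partial_q+r\partial_r$ and $\partial_s=r\partial_r-q\partial_q$. Hence (H1) implies that the components of $E$ in a frame orthonormal for $-dt^2+t^2k$ belong to $w^2\M^{-\kappa}$.

We use the standard facts that the Cauchy problem on $\Omega$ is well posed, and that $P$ has a continuous inverse on $C_c^\infty(\Omega)$, the advanced Green operator~\cite{BGP}. Supports are allowed to meet $S$. We denote by $\Sol$ the Fr\'echet space of complex solutions of $P\varphi=0$ with Schwartz Cauchy data on $S$.

\section{Geometry near the projective boundary}\label{sec:geo}

\subsection{Projectively compact metrics}
Let $h$ be projectively compact of order one. This means that its projective structure extends smoothly to the boundary, and that the parallel density $\sigma$ of weight one is a defining density~\cite[Proposition 2.2]{CG1}.

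\begin{prop}\label{prop:proj}
Suppose that $h$ is Lorentzian and Ricci-flat, and let $\I$ be a component of timelike infinity with compact closure. Then a neighbourhood of $\overline\I$ is a classical end with $\mu=0$.
\end{prop}

The ingredients are known: see~\cite{CG1,CG2} for the asymptotic form and the mass aspect, and~\cite[Chapters 2--3]{FG} for the normal form~\eqref{eq:collar}. We give the argument because we need uniformity up to null infinity.

\begin{proof}
We use the tractor notation of~\cite[\S2]{BH}. In the scale $\sigma$ the Schouten tensor vanishes, so $I_A=D_A\sigma$ is parallel. The map $\xi^a\mapsto\sigma^{-1}\xi^aW_a^A$ identifies the tangent bundle and its Levi-Civita connection with the subbundle $I^\perp$ of the tractor bundle. Under this identification $\nabla(X^A/\sigma)=\mathrm{Id}$, and the pairing of $\xi$ with $D_Af$ is $\xi(f/\sigma)$ for any density $f$ of weight one.

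It follows that, in boundary coordinates $(\rho,y)$, the smooth sections of $I^\perp$ are spanned by $\rho^2\partial_\rho$ and $\rho\partial_y$. The tractor connection is smooth up to the boundary, so the parallel form $h$ is smooth and non-degenerate on $I^\perp$ up to the boundary. Thus $h=h_0+E$, where $h_0$ is homogeneous of degree two under $V=-\rho\partial_\rho$ and $E/\rho$ is smooth.

Choose a smooth tractor $U$ with $I_AU^A=1$, and put $\hat V=X^A/\sigma-U^A$. Then $\hat V-V$ is a smooth section of $I^\perp$ and $\nabla\hat V=\mathrm{Id}-\nabla U$. The function $\Theta=-h(\hat V,\hat V)$ therefore satisfies
\[
d\Theta=-2\hat V^\flat+\varepsilon,\qquad \varepsilon=2h(\nabla U,\hat V).
\]
Since $\rho\varepsilon$ is a smooth one-form on the compactification, $\varepsilon$ is bounded on smooth sections of $I^\perp$ and on $\hat V$. This has two consequences.

First, at leading order, $t^2:=-h_0(V,V)$ has $h_0$-gradient $-2V$. Hence $h_0=-dt^2+t^2k$ over $\I$, and $\{t^2=0\}$ is a smooth null cone over $\varsigma=\partial\I$. Second, $h^{-1}(d\Theta,d\Theta)=-4\Theta+O(1)$. Over $\I$ the function $\sqrt\Theta-t$ is smooth up to the boundary. So $h^{-1}(dt,dt)=-1+O(t^{-2})$, which says that $\mu=0$.

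Now prescribe a positive function $r$ of degree one on the null cone, and extend it by solving $h_0^{-1}(dr,dr)=0$. This problem is non-characteristic because $h_0^{-1}(dr,d(t^2))=-2r$, and its solution is homogeneous. The function $q=t^2/r$ satisfies $h_0^{-1}(dq,dq)=0$ and $h_0^{-1}(dq,dr)=-2$. Extend $\theta$ to be constant along $\grad r$. It is then constant along $V$, hence along $\grad q$. This gives~\eqref{eq:collar}.

Finally, take $v_1$ so small that $T=(t^2+2v_1r^2)^{1/2}\asymp r$ has uniformly timelike gradient on $\mathcal C$. Consider a hypersurface equal to $\{t=1\}$ over the core, and continued in the collar as a graph $q=q(r)$ with $q'<0$ and $q=-v_1r$ for large $r$. Let $S$ be a large dilate of it. Since $E\to0$, the hypersurface $S$ is spacelike for $h$, and $T$ is a proper time function on the region $\Omega$ above $S$. Hence $\Omega$ is the future domain of dependence of $S$.
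\end{proof}

\subsection{An expanding foliation}\label{sec:foliation}
From now on the end is admissible. Fix $p>6/\kappa$. Let $F(\xi)$ be smooth, zero for $\xi\le s_1$ and equal to $e^{p\xi}$ for $\xi\ge s_1+1$. Define coordinates $(x,y)\in[x_0,\infty)\times\I$ by $x=t$ over the core and, for $y=(\xi,\theta)$, by
\[
r=e^{\xi}(x+F'-F),\qquad q=e^{-\xi}(x-F'-F).
\]
We choose first $s_1$ and then $x_0$ large. Put
\[
\omega=w(y),\qquad R=x+\omega^p,\qquad \U_\eta=\{q\le-r^{1-\eta}\}.
\]
Then $r\asymp\omega R$ and $\omega\le R^{1/p}$. Differentiation gives
\[
dr=e^\xi\big(dx+(x+F''-F)d\xi\big),\qquad dq=e^{-\xi}\big(dx-(x+F''-F)d\xi\big).
\]
So the level sets of $x$ are graphs of decreasing functions $q(r)$ which increase with $x$, and they foliate the region above $\{x=x_0\}$. Along each of them $q\asymp-r^{1-2/(p+1)}$ as $\xi\to\infty$. Consequently,
\begin{equation}\label{eq:below}
\Omega\setminus\{x>x_0+2\}\ \text{ is contained in the union of $\U_{3/p}$ and a compact set.}
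\end{equation}
The cone metric becomes
\[
h_0=-dx^2+g_x,\qquad g_x=(x+F''-F)^2d\xi^2+r^2\gamma(v).
\]

\begin{lemm}\label{lem:foliation}
Let $D$ be the connection of $g_x$ and $K=\frac12\partial_xg_x$. Then
\[
K\ge0,\qquad |D^iK|\lesssim R^{-1-i},\qquad |D^i\mathrm{Riem}(g_x)|\lesssim R^{-2-i}.
\]
In a frame orthonormal for $-dx^2+g_x$, the components of $E$ are $O(R^{-\kappa/2})$. All their derivatives of positive order along this frame are $O(R^{-1-\delta})$, for some $\delta>0$.
\end{lemm}
\begin{proof}
The metric $R^{-2}g_x$ is uniformly equivalent to $k$. It has bounded derivatives of all orders under $R\partial_x$ and $\nabla$, and $\log R$ has bounded derivatives of all positive orders. This gives the upper bounds. For positivity, the $d\xi^2$ term is increasing in $x$, and
\[
\partial_x\big(r^2\gamma(v)\big)=\frac{2r^2}{x+F'-F}\Big(\gamma+\frac{e^{-2\xi}F'}{x+F'-F}\,\gamma'\Big).
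\]
The coefficient of $\gamma'$ is small by our choice of $s_1$ and $x_0$.

Over the core, the assertion about $E$ is (H1). In the collar we may use the frame $\omega^{-1}\partial_q$, $\omega\partial_r$, $r^{-1}X$. A component of $E$ in this frame is $\omega^\iota E_\bullet$, where $E_\bullet$ is one of the original components and $|\iota|\le2$. The value $\iota=2$ occurs only for $E(\partial_r,\partial_r)$. Its size is $O(\omega^2r^{-\kappa})=O(R^{-\kappa/2})$.

A derivative along $\omega\partial_r$ or $r^{-1}X$ gains a factor $R^{-1}$, by (H1). So does a derivative that falls on a power of $\omega$ or $r$. It remains to estimate $\omega^{\iota-j}\partial_q^jE_\bullet$ for $j\ge1$. There are two regions.
\begin{itemize}
\item If $\omega^p\le x/(2p+2)$, then $\omega q\gtrsim R$, and (H1) gives $O(R^{-1-\kappa/2})$.
\item Otherwise $\omega\asymp R^{1/p}$. For $\iota\le j$, (H2) gives $O((\omega R)^{-1+\epsilon})=O(R^{-1-1/(2p)})$ when $\epsilon$ is small. The only other case is $\iota=2$, $j=1$, where (H3) gives $O(\omega r^{-1-\kappa'})=O(R^{-1-\kappa'})$.\qedhere
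\end{itemize}
\end{proof}

\subsection{Asymptotic proper time}
Fix $\delta_0\in(0,\kappa)$ with $1/\delta_0\notin\mathbb N$, and with $\delta_0>1/2$ if $\kappa>1/2$. Set $\eta_0=(\kappa-\delta_0)/2$. Let $\chi_0$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $\{t\ge t_0\}$, with $t_0$ large, define
\[
\tilde h=h_0+\tilde E,\qquad \tilde E=\chi_0(wt^{-\eta_0})E .
\]
In this subsection components refer to frames orthonormal for $-dt^2+t^2k$. Those of $\tilde E$ lie in $\M^{-\delta_0}$.

\begin{lemm}\label{lem:tau}
There are $\delta\in(0,1)$ and a real function $\tau\in t+\M^{1-\delta}$ such that $(\tau,y)$ are coordinates on $\{t\ge t_0\}=\{\tau\ge t_0\}$, and
\[
\tilde h=-d\tau^2+\tau^2k+\M^{-\delta},\qquad \tilde h^{-1}(d\tau,d\tau)\in-1+\M^{-1-\delta}.
\]
The classes $\M^a,\A^a,\B^a$ are the same in both coordinate systems. If $\kappa>1/2$, one can take $\tau=t-\frac12\int_{t_0}^t\tilde E(\partial_t,\partial_t)\,dt$.
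\end{lemm}
\begin{proof}
Start from $\tau=t$. Suppose that $e=\tilde h^{-1}(d\tau,d\tau)+1$ lies in $\M^{-j\delta_0}$ with $j\delta_0<1$. Add $\vartheta=\frac12\int_{t_0}^te\,dt\in\M^{1-j\delta_0}$ to $\tau$. The components of $d\vartheta$ lie in $\M^{-j\delta_0}$, so the new error is
\[
e-2\partial_t\vartheta+\M^{-(j+1)\delta_0}=\M^{-(j+1)\delta_0}.
\]
Stop at the first $j$ with $j\delta_0>1$, and put $\delta=j\delta_0-1<\delta_0$. The bounds are uniform in $t_0$, so $\partial_t\tau$ is close to $1$ when $t_0$ is large. The chain rule gives the assertions about coordinates. If $\delta_0>1/2$, one step suffices, and initially $e=-\tilde E(\partial_t,\partial_t)+\M^{-2\delta_0}$.
\end{proof}

\section{The Klein-Gordon equation}\label{sec:KG}

\subsection{The scattering theorem}
Let $\tau$ and $\delta$ be given by Lemma~\ref{lem:tau}. Let $\chi$ be a smooth function of $\tau$, equal to $0$ near $t_0$ and to $1$ for $\tau\ge t_0+1$, and extended by zero to $\Omega$.

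\begin{theo}\label{thm:main}
On an admissible end, every $\varphi\in\Sol$ has the form
\begin{equation}\label{eq:main}
\varphi=\chi\,\tau^{-d/2}\big(e^{im\tau}b_++e^{-im\tau}b_-\big)+\varphi_0,\qquad \varphi_0\in\Sch(\Omega),\quad b_\pm\in f_\pm+\A^{-\delta},
\end{equation}
with uniquely determined $f_\pm\in\Sch(\I)$. The amplitude $b_\pm$ is given to all orders in terms of $f_\pm$ by the recursion~\eqref{eq:rec} below. The map
\[
\Sol\longrightarrow\Sch(\I)\oplus\Sch(\I),\qquad\varphi\longmapsto(f_+,f_-),
\]
is an isomorphism of Fr\'echet spaces. If $n_S$ is the future unit normal of $S$, then
\begin{equation}\label{eq:charge}
\int_S\mathrm{Im}(\bar\varphi\,n_S\varphi)=m\big(\|f_+\|^2_{L^2(\I)}-\|f_-\|^2_{L^2(\I)}\big).
\end{equation}
\end{theo}

The proof occupies the rest of this section. Since $P$ is real, we may assume in all energy estimates that functions are real.

\subsection{Two energy estimates}
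The first estimate concerns the exterior of the light cone.

\begin{lemm}\label{lem:ext}
Let $0<\eta<\kappa/2$.
\begin{enumerate}
\item[(a)] Every $\varphi\in\Sol$ is Schwartz on $\U_\eta$.
\item[(b)] For $\varphi\in C_c^\infty(\Omega)$ supported in the union of $\U_\eta$ and a fixed compact set, each Schwartz seminorm of $\varphi$ is bounded by a Schwartz seminorm of $P\varphi$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\T[\psi]=d\psi\otimes d\psi-\frac12(h^{-1}(d\psi,d\psi)+m^2\psi^2)h$. Write $n=\partial_q+\partial_r$ and $|\varphi|_j=\sum_{|\alpha|\le j}|\partial^\alpha\varphi|$. On $\U_{2\eta}$, (H1) gives $\partial^iE=O(r^{-1})$ for $i\ge1$. Hence
\[
|P\partial^\alpha\varphi|\le|\partial^\alpha P\varphi|+Cr^{-1}|\varphi|_{|\alpha|+1}.
\]
For a weight $W>0$, the current $J=W\sum_{|\alpha|\le j}\T[\partial^\alpha\varphi](n,\cdot)$ therefore satisfies
\begin{equation}\label{eq:div}
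\dv J=\sum_{|\alpha|\le j}\T[\partial^\alpha\varphi](n,\grad W)+W\,O\big(r^{-1}|\varphi|_{j+1}^2+r|P\varphi|_j^2\big),
\end{equation}
with a constant independent of $W$.

(a) Put $\Phi=-q/r^{1-2\eta}$. The $h_0$-gradient of $\log\Phi$ is $2|q|^{-1}\partial_r+2(1-2\eta)r^{-1}\partial_q$. On $\{\Phi\ge\Phi_0\}$, with $\Phi_0$ large, $r$ is large and $|E|/|q|=o(r^{-1})$. So there the $h$-gradient is future timelike, and $\T[\psi](n,\grad\log\Phi)\gtrsim r^{-1}|\psi|_1^2$.

Take $W=\Phi^N$ with $N$ large enough to absorb the error in~\eqref{eq:div}. Integrate over the compact set $\{\Phi\ge\Phi_0,\ q+2v_1r\le T\}$. Its future boundary is spacelike, and its past boundary lies in $S$. By the equation, all derivatives of $\varphi$ decrease rapidly on $S$. Letting $T\to\infty$ gives
\[
\int_{\Phi\ge\Phi_0}\Phi^Nr^{-1}|\varphi|_{j+1}^2<\infty .
\]
Since $\Phi\ge r^\eta$ on $\U_\eta$, Sobolev embedding proves (a).

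(b) Take $W=(q+2v_1r)^N$, whose gradient is uniformly past timelike. Integrate~\eqref{eq:div} over $\{q+2v_1r\ge T\}$, with $T$ large and fixed. There is now only a past boundary, so
\[
\int Wr^{-1}|\varphi|^2_{j+1}\lesssim\int Wr|P\varphi|_j^2
\]
for large $N$. This controls $\varphi$ outside a fixed compact set. A cutoff and the continuity of the advanced Green operator control the rest.
\end{proof}

The second estimate expresses that expansion lowers spatial frequencies. Let $g_x$, $x\ge x_0\ge1$, be complete metrics on $\I$ with injectivity radius bounded below. Let $D$ and $K$ be as in Lemma~\ref{lem:foliation}, and denote $\partial_x$ by a dot. Consider
\[
L\varphi=\ddot\varphi-2B^aD_a\dot\varphi-(g^{ab}+A^{ab})D_aD_b\varphi+(m^2+c)\varphi+\ell\cdot(\dot\varphi,D\varphi,\varphi).
\]
The coefficients are real, with bounded derivatives of all orders, and $|A|,|B|\le\frac12$, $|c|\le\frac12m^2$. We assume that, for some $\beta\in\{0,1\}$ and $\delta>0$, and for all $i\ge0$,
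\begin{equation}\label{eq:hyp}
\begin{gathered}
xK\ge\beta g,\qquad |D^iK|+x|D^i\mathrm{Riem}|\lesssim x^{-1-i},\qquad|\dot A|+|\dot c|\lesssim x^{-1},\\
|D^{i+1}A|+|D^{i+1}B|\lesssim x^{-1-\delta-\beta i},\qquad
x^\beta|D^{i+1}c|+|D^i\ell|\lesssim x^{-1-\beta i}.
\end{gathered}
\end{equation}
Define
\[
\En_j(x)^2=\int_\I\Big(|D^j\dot\varphi|^2+(g^{ab}+A^{ab})\langle D_aD^j\varphi,D_bD^j\varphi\rangle+(m^2+c)|D^j\varphi|^2\Big)\,d\mathrm{vol}_{g_x}.
\]

\begin{lemm}\label{lem:energy}
\begin{enumerate}
\item[(a)] Suppose that $\varphi$ has Cauchy data in $H^\infty$ at $x=x_0$, and that $\|L\varphi\|_{H^j}=O(x^{-\infty})$ for all $j$. Then $\En_j\lesssim x^{\alpha-\beta j}$, with $\alpha$ independent of $j$.
\item[(b)] If $\varphi$ has compact support, then $\En_j(x)\le C_j\int_x^\infty(x'/x)^{C_j}\|L\varphi(x')\|_{H^j}\,dx'$.
\end{enumerate}
\end{lemm}
\begin{proof}
The geometry is bounded on finite time intervals. By standard existence theory and finite speed of propagation, $\varphi$ and $\dot\varphi$ are $C^1$ functions of $x$ with values in $H^\infty$.

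Apply $D^j$ to the equation, and commute it past $\partial_x$ and the two principal derivatives. Apart from $\ell$ acting at top order, the following terms arise.
\begin{itemize}
\item The commutators with $\partial_x$ contain a factor $D^iK$, $i\ge1$. In each of the three terms of the energy they are bounded in $L^2$ by $x^{-1-i}\En_{j-i}$.
\item Reordering spatial derivatives produces $D^{i-1}\mathrm{Riem}$, $i\ge1$, with the same bound.
\item Terms with $D^ic$ or $D^i\ell$, $i\ge1$, are bounded by $x^{-1-\beta i}\En_{j-i}$.
\item Terms with $D^{i+1}A$ or $D^{i+1}B$, $i\ge0$, are bounded by $x^{-1-\delta-\beta i}\En_{j-i}$.
\end{itemize}
Now differentiate $\En_j^2$ and integrate by parts. The principal terms cancel. The norm on each of the $j$ indices of $D^j$ varies through $\partial_xg^{ab}=-2K^{ab}$. Since the remaining quadratic form is positive, these $j$ variations contribute at most $-2j\beta x^{-1}\En_j^2$. The volume form, the index $a$, and the terms in $\dot A$, $\dot c$, $DA$, $DB$, $\ell$ contribute at most $2\alpha_0x^{-1}\En_j^2$, with $\alpha_0$ independent of $j$. Altogether,
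\[
\dot\En_j\le\Big(\frac{\alpha_0-\beta j}{x}+\frac{C_j}{x^{1+\delta}}\Big)\En_j+C_j\sum_{i=1}^jx^{-1-\beta i}\En_{j-i}+C\|D^jL\varphi\|_{L^2}.
\]
Gronwall's inequality and induction on $j$ give $\En_j\lesssim x^{\alpha_0-\beta j}(1+\log x)^j$. This proves (a) with $\alpha=\alpha_0+1$.

The same calculation gives $|\dot\En_j|\le C_jx^{-1}\sum_{i\le j}\En_i+C\|D^jL\varphi\|_{L^2}$. Integrating backwards proves (b).
\end{proof}

By Lemma~\ref{lem:foliation}, the operator $L=(-h^{xx})^{-1}P$ satisfies~\eqref{eq:hyp} with $\beta=0$ on the foliation of Section~\ref{sec:foliation}. Indeed, $A$, $B$ and $c$ are smooth functions of $E$ that vanish at $E=0$. The coefficient $\ell$ is linear in $K$ and the first derivatives of $E$, with coefficients smooth in $E$.

\begin{prop}\label{prop:backward}
The operator $P:\Sch(\Omega)\to\Sch(\Omega)$ is an isomorphism.
\end{prop}
\begin{proof}
Let $\varphi\in C_c^\infty(\Omega)$. Conjugation by $R^N$ changes only $\ell$, and preserves~\eqref{eq:hyp}. Apply Lemma~\ref{lem:energy}(b) to $R^N\varphi$, and use the equation for higher time derivatives. This bounds each Schwartz seminorm of $\varphi$ on $\{x\ge x_0\}$ by a Schwartz seminorm of $P\varphi$. Next cut $\varphi$ off between $x=x_0+1$ and $x=x_0+2$. By~\eqref{eq:below} and Lemma~\ref{lem:ext}(b), the bounds extend to all of $\Omega$.

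Thus $P$ and its inverse on the dense subspace $C_c^\infty(\Omega)$ are both continuous for the Schwartz topology. They extend to mutually inverse maps of $\Sch(\Omega)$.
\end{proof}

\subsection{Decay at null infinity}

\begin{lemm}\label{lem:tame}
Let $\varphi\in\Sol$ and $\epsilon>0$. There is $\alpha$ such that $\partial^j\varphi=O(r^{\alpha+\epsilon j})$ on $\Omega$ for all $j$.
\end{lemm}
\begin{proof}
Use the foliation with $p>\max(6/\kappa,1/\epsilon)$. By~\eqref{eq:below} and Lemma~\ref{lem:ext}(a), $\varphi$ is Schwartz outside $\{x>x_0+2\}$. In particular Lemma~\ref{lem:energy}(a) applies with $\beta=0$. Sobolev embedding and the equation show that all derivatives of $\varphi$ along an orthonormal frame of $-dx^2+g_x$ are $O(x^\alpha)$, with a single $\alpha\ge0$. Each $\partial$ is a combination of such frame vectors with coefficients $O(\omega)$, and $\omega\lesssim r^{1/p}$.
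\end{proof}

\begin{prop}\label{prop:null}
For every $\eta>0$, each $\varphi\in\Sol$ is Schwartz on $\{q\le r^{1-\eta}\}$. Consequently it is Schwartz on $\{t\ge 1,\ w\ge t^\eta\}$ for every $\eta>0$.
\end{prop}
\begin{proof}
We may assume $\eta<\kappa/4$. For $c\ge2$ and $\Lambda\to\infty$, consider the boxes
\[
B_c=\{|q|\le c\Lambda^{1-\eta},\ \Lambda/c\le r\le c\Lambda\}.
\]
Choose $W=\chi_1(q/\Lambda^{1-\eta})\chi_2(r/\Lambda)$ supported in $B_{2c}$, with $\chi_1,\chi_2\ge0$. We require $\chi_2=1$ on $[1/c,c]$, $\chi_1'\le0$ on $[-1,\infty)$, and $\chi_1'\le-1$ on $[-1,c]$.

The integral of $\dv(W\,\T[\varphi](\partial_q,\cdot))$ vanishes. By (H2), $\mathcal L_{\partial_q}h=O(\Lambda^{-1+\eta/4})$. For the cone metric,
\[
\T[\varphi](\partial_q,\partial_r)=\tfrac14\big(m^2\varphi^2+r^{-2}|d_\theta\varphi|_\gamma^2\big).
\]
Since $\partial_rW$ and $|E||dW|$ are $O(\Lambda^{-1})$, we obtain
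\[
\int(-\partial_qW)\big(m^2\varphi^2+r^{-2}|d_\theta\varphi|_\gamma^2\big)\lesssim\Lambda^{-1+\eta/4}\|\varphi\|^2_{H^1(B_{2c})}.
\]
The part of $B_{2c}$ where $q\le-\Lambda^{1-\eta}$ lies in $\U_{2\eta}$, so by Lemma~\ref{lem:ext}(a) it contributes $O(\Lambda^{-\infty})$. Elsewhere the integrand is non-negative. Hence
\begin{equation}\label{eq:gain}
\|\varphi\|_{L^2(B_c)}\lesssim\Lambda^{-3\eta/8}\|\varphi\|_{H^1(B_{2c})}+O(\Lambda^{-\infty}).
\end{equation}

Lemma~\ref{lem:tame} gives $\|\varphi\|_{H^j(B_c)}\lesssim\Lambda^{\alpha+j\eta/8}$ for some $\alpha$ and all $j$. Suppose that $\|\varphi\|_{L^2(B_c)}\lesssim\Lambda^a$ for every $c$. The interpolation inequalities on $B_c$ have constants independent of $\Lambda$, so for large $j$,
\[
\|\varphi\|_{H^1(B_c)}\lesssim\Lambda^{a+\eta/8+(\alpha-a)/j}\le\Lambda^{a+\eta/4}.
\]
By~\eqref{eq:gain}, we can then replace $a$ by $a-\eta/8$. Iteration shows that the $L^2$ norms decrease rapidly. A further interpolation and Sobolev embedding give the same for all derivatives, pointwise.

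The boxes and $\U_\eta$ cover $\{q\le r^{1-\eta}\}$ outside a compact set. For the last assertion, note that $w\ge t^\eta$ implies $q\le r^{1-2\eta/(1+\eta)}$ in the collar.
\end{proof}

\subsection{Asymptotics at timelike infinity}
We now work in the coordinates $(\tau,y)$ of Lemma~\ref{lem:tau}. Put $\tilde L=(-\tilde h^{\tau\tau})^{-1}(m^2-\Box_{\tilde h})$. This operator satisfies~\eqref{eq:hyp} with $x=\tau$, $g_\tau=\tau^2k$ and $\beta=1$. Indeed, $A$ and $B$ have components in $\M^{-\delta}$, $\ell$ has components in $\M^{-1}$, and the eikonal condition gives $c\in\M^{-1-\delta}$. Moreover,
\begin{equation}\label{eq:ODE}
\tau^{d/2}\tilde L\tau^{-d/2}=\partial_\tau^2+m^2+\mathcal R,
\end{equation}
where $\mathcal R$ is an operator of order two in $(\partial_\tau,\nabla)$ with coefficients in $\M^{-1-\delta}$.

\begin{lemm}\label{lem:formal}
For each $f\in\Sch(\I)$ there are $b_\pm[f]\in f+\A^{-\delta}$, supported over $\operatorname{supp}f$, such that
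\[
P\big(\chi\tau^{-d/2}e^{\pm im\tau}b_\pm[f]\big)\in\Sch(\Omega).
\]
\end{lemm}
\begin{proof}
Conjugating~\eqref{eq:ODE} by $e^{\pm im\tau}$ gives $\pm2im\partial_\tau+\mathcal R_\pm$, where
\[
\mathcal R_\pm=\partial_\tau^2+e^{\mp im\tau}\mathcal Re^{\pm im\tau}:\ \A^a\longrightarrow\A^{a-1-\delta}.
\]
Define
\begin{equation}\label{eq:rec}
b_\pm^{(0)}=f,\qquad b_\pm^{(j+1)}=\pm\frac1{2im}\int_\tau^\infty\mathcal R_\pm b_\pm^{(j)}\,d\tau'\ \in\ \A^{-(j+1)\delta},
\end{equation}
and let $b_\pm[f]$ be an asymptotic sum of these terms. The equation for $\tilde h$ then holds modulo $\A^{-\infty}$. The metrics $h$ and $\tilde h$ differ only where $w\ge t^{\eta_0}$, and every element of $\B^a$ is Schwartz on that set. The terms containing derivatives of $\chi$ are Schwartz as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi\in\Sol$ and $\psi=\tau^{d/2}\varphi$.

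\emph{Polynomial bounds.} By Proposition~\ref{prop:null}, $\tilde L\varphi\in\B^{-\infty}$, and the Cauchy data of $\varphi$ at $\tau=t_0$ decrease rapidly. Apply Lemma~\ref{lem:energy}(a) with $\beta=1$, noting that $|D^j\varphi|_{g_\tau}=\tau^{-j}|\nabla^j\varphi|_k$. Sobolev embedding on $(\I,k)$ and the equation give $\partial_\tau^i\nabla^j\varphi=O(\tau^\alpha)$, with $\alpha$ independent of $i$ and $j$.

Where $w\le t^{1/N}$, the weight $w^N$ costs one power of $\tau$. Elsewhere $\varphi$ is Schwartz, by Proposition~\ref{prop:null}. Thus $\psi\in\B^a$ for some $a$, which we may take in $\delta(\mathbb N+\frac12)$.

\emph{The limits.} Set $c_\pm=\frac12e^{\mp im\tau}\big(\psi\pm\frac1{im}\partial_\tau\psi\big)$. Then $\psi=e^{im\tau}c_++e^{-im\tau}c_-$ and, by~\eqref{eq:ODE},
\begin{equation}\label{eq:cpm}
\partial_\tau c_\pm=\pm\frac{e^{\mp im\tau}}{2im}(\partial_\tau^2+m^2)\psi\ \in\ \B^{a-1-\delta}.
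\end{equation}
If $a>\delta$, integration from $t_0$ gives $\psi\in\B^{a-\delta}$. After finitely many steps we reach $a=\delta/2$. Then~\eqref{eq:cpm} is integrable, and $c_\pm\in f_\pm+\B^{-\delta/2}$ for some $f_\pm\in\Sch(\I)$.

\emph{The expansion.} Replace $\psi$ by $\psi-\sum_\pm e^{\pm im\tau}b_\pm[f_\pm]$. The new function lies in $\B^{-\delta/2}$, and it is still annihilated by~\eqref{eq:ODE} modulo $\B^{-\infty}$. Its coefficients $c_\pm$ tend to zero. We may therefore integrate~\eqref{eq:cpm} from infinity, which lowers the order by $\delta$ each time. Hence the new function lies in $\B^{-\infty}$. Outside $\{\tau\ge t_0+1\}$, the solution $\varphi$ is Schwartz by Proposition~\ref{prop:null}. This proves~\eqref{eq:main}. The $f_\pm$ are unique, because they are the limits of the $c_\pm$.

\emph{The isomorphism.} If $f_\pm=0$, then $\varphi\in\Sch(\Omega)$, and $\varphi=0$ by Proposition~\ref{prop:backward}. Conversely, given $f_\pm$, let $\varphi_1=\chi\tau^{-d/2}\sum_\pm e^{\pm im\tau}b_\pm[f_\pm]$. Lemma~\ref{lem:formal} and Proposition~\ref{prop:backward} provide $\varphi_0\in\Sch(\Omega)$ with $P\varphi_0=-P\varphi_1$. Then $\varphi_1+\varphi_0$ is an element of $\Sol$ with the prescribed data.

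For fixed $\tau$, the maps $\varphi\mapsto c_\pm(\tau,\cdot)$ are continuous into $C^\infty(\I)$. By the Banach--Steinhaus theorem, so are their limits. The closed graph and open mapping theorems now show that $\varphi\mapsto(f_+,f_-)$ is a topological isomorphism.

\emph{The charge.} The current $\mathrm{Im}(\bar\varphi\grad\varphi)$ is divergence-free. By~\eqref{eq:main} it equals $-m\tau^{-d}(|f_+|^2-|f_-|^2)\partial_\tau$, up to terms of size $\tau^{-d-\delta}$ that decrease rapidly in $w$, and a Schwartz term. Multiply it by $\chi_0(r/T)$, apply the divergence theorem, and let $T\to\infty$. This gives~\eqref{eq:charge}.
\end{proof}

Duality extends the uniqueness statement beyond $\Sol$. We call a smooth solution $a$ \emph{tempered} if $a$ and $\partial a$ are $O(r^N)$ on $\Omega$ for some $N$.

\begin{prop}\label{prop:unique}
Let $a$ be a tempered solution on an admissible end. If $t^{d/2}a\to0$ locally uniformly on $\I$ as $t\to\infty$, then $a=0$.
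\end{prop}
\begin{proof}
Let $\varphi\in\Sol$ have data $f_\pm\in C_c^\infty(\I)$, and put $\chi_T=\chi_0(r/T)$. Green's formula gives
\[
\Big|\int_S\big(a\,n_S(\chi_T\varphi)-\chi_T\varphi\,n_Sa\big)\Big|=\Big|\int_\Omega a\,[P,\chi_T]\varphi\Big|.
\]
The Schwartz part of $\varphi$ contributes $O(T^{-\infty})$ to the right-hand side. The rest of $\varphi$ is supported over a fixed compact subset of $\I$. There $[P,\chi_T]\varphi=O(T^{-1-d/2})$ and $a=o(T^{-d/2})$, on a set of volume $O(T^{d+1})$. Letting $T\to\infty$, we find
\[
\int_S(a\,n_S\varphi-\varphi\,n_Sa)=0.
\]
Such $\varphi$ are dense in $\Sol$ by Theorem~\ref{thm:main}. Hence the Cauchy data of $a$ vanish.
\end{proof}

\section{Peeling for the ambient field}\label{sec:peel}

\subsection{Classical ends}

\begin{prop}\label{prop:classical}
On a classical end, each $\varphi\in\Sol$ splits uniquely as $\varphi_++\varphi_-$, where $\varphi_\pm\in\Sol$ and, as $t\to\infty$,
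\begin{equation}\label{eq:classical}
t^{d/2}e^{\mp im(t+\mu\log t)}\varphi_\pm\ \sim\ g_\pm+\sum_{j\ge1}\sum_{i=0}^{2j}t^{-j}(\log t)^i\,g_{\pm,ji}.
\end{equation}
The coefficients lie in $\Sch(\I)$, and the remainder after the terms with $j<J$ lies in $\A^{-J+1/2}$. The map $\varphi\mapsto(g_+,g_-)$ is an isomorphism onto $\Sch(\I)^2$. If $\mu=0$, there are no logarithms, and the left-hand side of~\eqref{eq:classical} is smooth in $(1/t,y)$ up to $1/t=0$.
\end{prop}
\begin{proof}
For a classical end,
\[
t^{d/2}Pt^{-d/2}=(1-2\mu/t)\partial_t^2+m^2+t^{-2}\mathcal R'.
\]
Here $\mathcal R'$ has order two in $(\partial_t,\nabla)$. Its coefficients have Taylor expansions in $1/t$, whose terms and remainders grow polynomially in $w$, together with their derivatives.

Conjugation by $e^{\pm im(t+\mu\log t)}$ yields $\pm2im\partial_t+\mathcal R'_\pm$. The operator $\mathcal R_\pm'$ maps $t^{-j}(\log t)^i\Sch(\I)$ to series in $t^{-j'}(\log t)^{i'}$ with $j'\ge j+2$ and $i'\le i+2$. It creates no logarithms if $\mu=0$. Thus, for any $g_\pm\in\Sch(\I)$, the analogue of~\eqref{eq:rec} gives a formal solution of the form~\eqref{eq:classical}. We sum it asymptotically, cut it off, and correct it by Proposition~\ref{prop:backward}. This produces $\varphi_\pm\in\Sol$.

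It remains to compare $g_\pm$ with $f_\pm$. The explicit formula in Lemma~\ref{lem:tau} gives $\partial_t(\tau-t-\mu\log t)\in w^C\M^{-2}$ for some $C$. Hence $\tau-t-\mu\log t$ converges to a real function $\nu(y)$, all of whose derivatives grow polynomially in $w$. The solution $\varphi_++\varphi_-$ has scattering data $f_\pm=e^{\mp im\nu}g_\pm$. Multiplication by $e^{\mp im\nu}$ is an automorphism of $\Sch(\I)$, so Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{rema}\label{rem:mass}
Fix $y\in\I$, and suppose that $t^{d/2}\varphi(t,y)=c_+e^{imt}+c_-e^{-imt}+o(1)$ with constants $c_\pm$. Multiplying by $e^{\mp imt}$ and averaging over a period shows that $g_\pm(y)t^{\pm im\mu(y)}\to c_\pm$. This forces $\mu(y)g_\pm(y)=0$. Since the $g_\pm$ are arbitrary, the unmodified asymptotics hold for all $\varphi\in\Sol$ if and only if $\mu\equiv0$.
\end{rema}

\subsection{Reconstruction and peeling}
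We now adopt the setting of~\cite{BH}. Let $\I$ be a component of timelike infinity with compact closure, and let $\Omega$ be given by Proposition~\ref{prop:proj}.

We recall what is needed from~\cite[\S\S3.2, 4.2, 4.3]{BH}. The interior of the ambient space is $\R_l\times\Omega$, and we put $z=\sqrt{-l}$ on $\{l<0\}$. On this set the solutions of the ambient Klein-Gordon system are the densities
\[
\phi=\phi_++\phi_-,\qquad\phi_\pm=\sigma^{-d/2}e^{\mp imz}a_\pm,\qquad Pa_\pm=0.
\]
Restricting $\sigma^{d/2}\phi$ to a fixed section $z=z_0>0$ gives the field $e^{-imz_0}a_++e^{imz_0}a_-$ on $\Omega$.

We may take $\varrho=1/t$ as the distinguished boundary defining function. Then $u=\varrho^{-1}-z$, $\varrho$ and $y$ are smooth coordinates near $\Ti=\{\varrho=0\}$. In the boundary scale $\sigma/\varrho$, the density $\phi_\pm$ is represented by
\begin{equation}\label{eq:ambient}
\psi_\pm=e^{\pm imu}\,\varrho^{-d/2}e^{\mp im/\varrho}a_\pm.
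\end{equation}
We call $\phi$ \emph{tempered} if both $a_\pm$ are tempered. A boundary value is \emph{Schwartz} if it has the form $e^{\pm imu}g(y)$ with $g\in\Sch(\I)$.

\begin{theo}\label{thm:peeling}
For a smooth solution $\varphi$ of the Klein-Gordon equation on $\Omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] The Cauchy data of $\varphi$ on $S$ are Schwartz.
\item[(ii)] The field $\varphi$ is the restriction of a tempered ambient solution $\phi$ whose components $\phi_\pm$ extend continuously to $\Ti$, with Schwartz boundary values.
\end{enumerate}
In this case $\phi_\pm$ are $C^\infty$ up to $\Ti$, and $\phi$ is the only tempered ambient solution that restricts to $\varphi$ and has components continuous up to $\Ti$. The map $\varphi\mapsto(\phi_+|_\Ti,\phi_-|_\Ti)$ is an isomorphism from $\Sol$ onto the space of pairs of Schwartz boundary values.
\end{theo}
\begin{proof}
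Assume (i). By Proposition~\ref{prop:proj}, the end is classical and $\mu=0$. Take the splitting of Proposition~\ref{prop:classical} and put $a_\pm=e^{\pm imz_0}\varphi_\pm$. The resulting $\phi$ is tempered and restricts to $\varphi$. By~\eqref{eq:classical} and~\eqref{eq:ambient}, $\psi_\pm$ is smooth up to $\Ti$, with boundary value $e^{\pm im(u+z_0)}g_\pm$. This proves (ii). It also shows that the boundary value map is an isomorphism.

Assume (ii). By the previous paragraph, there are $a_\pm'\in\Sol$ that give the same boundary values as $a_\pm$. The differences $a_\pm-a'_\pm$ are tempered, and they are $o(t^{-d/2})$ locally uniformly on $\I$. They vanish by Proposition~\ref{prop:unique}. Hence $\varphi\in\Sol$.

Finally, suppose that a tempered $\phi$ has components continuous up to $\Ti$ and restricts to zero. Write its boundary values as $e^{\pm imu}g'_\pm$. Then
\[
e^{im(t-z_0)}g'_++e^{-im(t-z_0)}g'_-\longrightarrow0\qquad(t\to\infty),
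\]
so $g'_\pm=0$. Proposition~\ref{prop:unique} gives $a_\pm=0$.
\end{proof}

\begin{rema}
Peeling must be imposed at one end at a time. Suppose that $S$ bounds such an end on both sides, as in Minkowski space. Suppose also that $a_+$ has Schwartz data, and that $\phi_+$ is continuous up to both the future and the past copy of $\Ti$. Then $a_+$ has $f_-=0$ at each end. By~\eqref{eq:charge}, its charge is non-negative for both orientations of the normal to $S$. So $f_+=0$ as well, and $\phi_+=0$.
\end{rema}

\section{The model case and its deformations}\label{sec:model}

\subsection{Minkowski space and radiating vacuum spacetimes}
In Minkowski space, take
\[
q=x^0-|\mathbf x|,\qquad r=x^0+|\mathbf x|,\qquad\gamma(v)=\tfrac14(1-v)^2\gamma_{\mathbb S^{d-1}},\qquad v_1=1.
\]
Then $S=\{x^0=0\}$, and Proposition~\ref{prop:classical} recovers H\"ormander's formula~\eqref{eq:Hormander}.

Consider next the vacuum spacetimes on $\R^{1+3}$ of~\cite[Theorem 1.1]{HV}, which arise from small asymptotically Schwarzschildean data of mass $M$. We use the description of the metric given in the detailed form of that theorem. The tensor $E$ is the sum of a Schwarzschildean symbol of order $-1$ and a conormal term of size $O(r^{-1+\epsilon})$, for every $\epsilon>0$. Near null infinity, conormality refers to the Schwarzschild retarded time $q_*=q-2M\log r+O(1)$. The doubly outgoing component of the conormal term gains a positive power of $\langle q_*\rangle/r$.

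Passing from $q_*$ to $q$ costs only logarithms, and changes the outgoing direction by $O(r^{-1})$. Hence (H1) holds for every $\kappa<1$, which implies (H2). The gain in the outgoing component gives (H3). Theorem~\ref{thm:main} therefore applies to these spacetimes, with the explicit phase of Lemma~\ref{lem:tau}.

\subsection{A few words on the null condition}
One might hope that conormality alone suffices for Theorem~\ref{thm:main}. It does not, and (H3) cannot even be relaxed to $\kappa'=0$.

\begin{prop}\label{prop:counter}
There is an end that satisfies (H1) with $\kappa=1$, (H2), and $\partial_qE(\partial_r,\partial_r)=O(r^{-1})$, and that carries a solution with compactly supported Cauchy data such that
\[
r^{(d-1)/2}\varphi\longrightarrow1\qquad\text{along }q=0\text{ as }r\to\infty.
\]
\end{prop}
\begin{proof}
Take any cone with $\varsigma\ne\emptyset$, and let $\zeta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. Set
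\[
h=-dq\,dr-2\zeta(q)\,q\,r^{-1}dr^2+r^2\gamma\big((1-\zeta(q))v\big).
\]
The stated bounds are immediate. Construct $\Omega$ as at the end of the proof of Proposition~\ref{prop:proj}, with $r\ge1$ on $\Omega$.

For $|q|\le1$, the coordinates $Q=qr^2$ and $r'=-1/r$ give $h=-dQ\,dr'+r^2\gamma(0)$. A function $\varphi=r^{-(d-1)/2}\psi(Q,r')$ therefore solves $P\varphi=0$ if and only if
\[
4\partial_Q\partial_{r'}\psi+m^2\psi=0.
\]
Solve this Goursat problem on $[-1,1]\times[-1,0]$, with $\psi=0$ on $Q=-1$ and $\psi=g(Q)$ on $r'=0$. Here $g\in C_c^\infty((-\frac12,\frac12))$ and $g(0)=1$. The solution is smooth and vanishes for $Q\le-\frac12$.

Extending by zero, we obtain a solution on $\Omega\cap\{q\le r^{-2}\}$. This is a past set, because $\{Q=1\}$ is null. The Cauchy data of the solution extend to compactly supported data on $S$. The global solution with these data agrees with $\varphi$ on the past set. On $q=0$ it satisfies $r^{(d-1)/2}\varphi=\psi(0,-1/r)\to1$.
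\end{proof}

\end{document}
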